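\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\ve}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\dt}{\delta}
\newcommand{\vp}{\varphi}
\newcommand{\zt}{\zeta}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\begin{document}

\begin{center}
{\bf On uniqueness of the stable fixed point in models with several\\
coupling constants from the $\ve$ expansion: All-order results}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Fixed points of the $n$-component $\vp^4$ model with an arbitrary set of
quartic couplings are studied to all orders in $\ve$. Starting from the
known gradient formula for the $\beta$ functions, we prove that at most
one of them is stable. This extends Michel's one-loop theorem to points
that separate only in higher orders. Half-integer powers of $\ve$ cannot
occur at the stable point in any order unless one of its eigenvalue
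exponents already begins with a fractional power. Degeneracy of the
exponents by itself causes neither fractional powers nor a loss of
accuracy. The results are applied to the tetragonal model with three
couplings, including the marginal case $N=2$.
\end{abstract}

\section{Introduction}

Our subject is the critical behavior described by the Hamiltonian
\begin{equation}
{\cal H}=\int d^Dx\Bigl[\frac12(\nabla\vp_i\nabla\vp_i+m_0^2\vp_i\vp_i)
+\frac1{4!}\,g^0_{ijkl}\,\vp_i\vp_j\vp_k\vp_l\Bigr]
\label{ham}
\end{equation}
in $D=4-\ve$ dimensions. The field has $n$ real components. The real,
totally symmetric coupling tensor ranges over a linear space $V$ that is
preserved by the renormalization-group (RG) flow, for instance the space
of tensors invariant under a subgroup of $O(n)$. All mass terms are tuned
to criticality, and stability refers to perturbations in $V$.

The guiding example is the tetragonal model, with $n=2N$ and the quartic
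potential
\begin{equation}
\frac18\Bigl[u\Bigl(\sum_{i=1}^{2N}\vp_i^2\Bigr)^2
+v\sum_{i=1}^{2N}\vp_i^4+2z\sum_{j=1}^{N}\vp_{2j-1}^2\vp_{2j}^2\Bigr].
\label{tetra}
\end{equation}
It applies to transitions in NbO$_2$, TbAu$_2$ and DyC$_2$ for $N=2$, and
in K$_2$IrCl$_6$, TbD$_2$ and Nd for $N=3$. Mukamel and Krinsky \cite{MK}
found at two loops that it has a stable fixed point with $v=z$, called the
II-tetragonal point.

Mudrov and Varnashev \cite{MV98} carried the analysis to three loops. They
noticed that two eigenvalue exponents of this point coincide at one loop,
and proved that such a pair expands in $\sqrt\ve$, with half-integer powers
present exactly when the pair splits at a half-integer order. For $N=2$
they could not decide which alternative holds, and they concluded that five
loops would be needed to obtain the $\ve^3$ terms. Their later four-loop
study \cite{MV01} avoids the degeneracy by keeping only the couplings with
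$v=z$. Further work on the model is reviewed in Ref.~\cite{PV}.

For the general Hamiltonian (\ref{ham}), the basic result is Michel's
theorem \cite{Michel}: the one-loop flow has at most one stable fixed point
(see also Refs.~\cite{VZ,RS}). When the one-loop stability matrix is
invertible, higher orders merely shift this point. When it has a zero
eigenvalue, the point can split into several, and the theorem does not say
how many of them are stable. This happens in every anisotropic model with
$n=4$, among them (\ref{tetra}) with $N=2$, and in various models with
larger $n$. The two-loop splitting for $n=4$ was worked out by Tol\'edano,
Michel, Tol\'edano and Br\'ezin \cite{TMTB}, who examined the uniqueness
and symmetry of the stable point at that order; see also Ref.~\cite{OS}.
No general statement appears to be available beyond one loop. Rychkov and
Stergiou, in their account of the theorem, warn that extra stable fixed
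points may appear in higher orders of the $\ve$ expansion
(Ref.~\cite{RS}, footnote 20).

Michel's proof rests on the gradient form of the one-loop flow. The
gradient property was found through three loops by Wallace and Zia
\cite{WZ}, obtained to all orders up to an antisymmetric term by Jack and
Osborn \cite{JO}, and tested through six loops in Ref.~\cite{PS}. It has
recently been derived to all orders in $4-\ve$ dimensions by Reehorst
\cite{Ree} and by Benfatto, Pannell and Stergiou \cite{BPS}. It implies
that the exponents are real \cite{WZ,Ree,BPS} and that the stability matrix
can be diagonalized over the real Puiseux series \cite{Def}. A gradient
structure alone does not give uniqueness, however. The single minimum of
$t^4$, for example, becomes two minima of $t^4-\ve t^2$.

Our main result is that this never happens in model (\ref{ham}). For every
$n$ and every $V$ there is at most one stable fixed point to all orders in
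$\ve$, however late the competing points separate. We also bound the
instability of every other point, and use uniqueness to determine when
$\sqrt\ve$ can enter the expansions. For the tetragonal model this settles
the questions left open in Ref.~\cite{MV98}.

\section{All-order $\beta$ functions, fixed points, and stability}

We absorb a factor $16\pi^2$ into the renormalized coupling $g$ and put
$\ip xy=x_{ijkl}y_{ijkl}$, $|x|^2=\ip xx$. Let $x*y$ be the commutative
bilinear product determined by
$$
(x*x)_{ijkl}=x_{ijmp}x_{mpkl}+x_{ikmp}x_{mpjl}+x_{ilmp}x_{mpjk}.
$$
If tensors are viewed as symmetric $n^2\times n^2$ matrices, then
$\ip{x}{y*p}=3\,{\rm tr}(xyp)$. This form is therefore symmetric in all
three arguments. The RG flow is generated by
\begin{equation}
B(g)=-\ve g+g*g+O(g^3).
\label{beta}
\end{equation}
Here $B$ is the $O(n)$-covariant $\beta$ function whose zeros are the
conformal fixed points \cite{JO}. It differs from the usual one by an
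infinitesimal rotation of the fields. The difference vanishes if the
symmetry group of the model leaves no antisymmetric matrix invariant, as is
the case for (\ref{tetra}).

We need one all-order fact, the gradient formula of Refs.~\cite{Ree,BPS}.
{\em There are real formal power series $A(g,\ve)$ and
${\cal G}_{IJ}(g,\ve)$ in $g$ and $\ve$ such that}
\begin{equation}
\partial_IA={\cal G}_{IJ}B^J,\qquad {\cal G}_{IJ}={\cal G}_{JI},\qquad
{\cal G}_{IJ}(0,0)=\dt_{IJ}.
\label{grad}
\end{equation}
The indices refer to an orthonormal basis of tensors. The leading metric is
a positive multiple of the free two-point function of the quartic
operators, and we have normalized $A$ to remove the constant. In
Ref.~\cite{Ree} the formula is derived from the finiteness of the minimally
subtracted theory with position-dependent couplings, and in Ref.~\cite{BPS}
from the locality of counterterms and the regularity of the renormalized
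series. Since $B$ is tangent to $V$, Eq.~(\ref{grad}) also holds after
restriction to $V$, and from now on we work there.

Fractional powers must be allowed from the start. We use real formal series
in $\ve^{1/q}$, with arbitrary integer $q\ge1$ and finitely many negative
powers. Such a series is called positive if its leading coefficient is
positive. They form an ordered field in which positive elements have square
roots, and all inequalities below are meant in this field. We write
$X=O(Y)$ if $X/Y$ contains no negative powers.

A {\em fixed point} is a solution of $B(g)=0$ whose coordinates are such
series with positive powers only. Its {\em index} is the least $q$ for
which they are series in $\ve^{1/q}$. Its {\em exponents} $\om_i$ are the
eigenvalues of $M=\partial B/\partial g$ on $V$. They are real, as recalled
below, and $\om_{\min}$ denotes the smallest. The point is {\em stable} if
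$\om_{\min}\ge0$. Allowing zero exponents only strengthens the uniqueness
statement.

Every nonzero fixed point begins with the first power of $\ve$. To see
this, let $\ve^rg_0$ be its leading term. For $r>1$ nothing in
Eq.~(\ref{beta}) can cancel $-\ve g$. For $r<1$ we would need $g_0*g_0=0$,
whereas $(g_0*g_0)_{iijj}\ge2|g_0|^2>0$. We therefore set $g=\ve x$ and
$$
b(x)=\ve^{-2}B(\ve x),\qquad a(x)=\ve^{-3}[A(\ve x,\ve)-A(0,\ve)],\qquad
G(x)={\cal G}(\ve x,\ve).
$$
Then $\nabla a=Gb$, $G=1+O(\ve)$ and $b=-x+x*x+O(\ve)$. Consequently
\begin{equation}
a(x)=-\frac12|x|^2+\frac13\ip{x}{x*x}+\ve\rho(x,\ve),
\label{pot}
\end{equation}
where $\rho$ is a power series in $\ve$ whose coefficients are polynomials
in $x$. The fixed points are the critical points of $a$. The Hessian of $a$
acts on a vector $p$ as
\begin{equation}
H(x)p=-p+2\,x*p+O(\ve|p|).
\label{hess}
\end{equation}
At a fixed point $\ve H=GM$. Thus $M/\ve$ is similar to the symmetric
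matrix $S=G^{-1/2}HG^{-1/2}$, where $G^{-1/2}$ is given by the binomial
series. The entries of $S$ are power series in $t=\ve^{1/q}$, with $q$ the
index of the point.

A real symmetric matrix of power series in $t$ can be diagonalized by an
orthogonal matrix of power series in the same variable. This is the formal
version of Rellich's theorem \cite{Rel}, and we recall its proof, which is
by induction on the size. If $S$ is not a multiple of the identity, write
$S-S_{11}1=t^kS'$ with $S'(0)\ne0$. As $S'_{11}=0$, the matrix $S'(0)$ is
not a multiple of the identity. Diagonalize it and divide its eigenvalues
$\mu_\alpha$ into two nonempty groups with no common value. Suppose the
block of $S'$ connecting the groups starts at order $t^j$. Conjugation by
$\exp(t^jX)$, with $X$ antisymmetric, changes it at that order by
$t^jX_{\alpha\beta}(\mu_\beta-\mu_\alpha)$, so $X$ can be chosen to cancel
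it. The product of these rotations over $j=1,2,\ldots$ is a well-defined
power series, and it splits $S$ into two smaller blocks.

It follows that
\begin{equation}
M=P\,{\rm diag}(\om_i)\,P^{-1},
\label{diag}
\end{equation}
where $P$, $P^{-1}$ and the $\om_i$ are real power series in $t$. It also
follows that, for every vector $p$,
\begin{equation}
\om_{\min}\ip{p}{Gp}\le\ve\ip{p}{Hp}.
\label{ray}
\end{equation}
In particular, $H$ is positive semidefinite at a stable point.

\medskip\noindent
{\bf Theorem 1.} {\em Model (\ref{ham}) has at most one stable fixed point
in $V$. More precisely, if $g$ is stable and $g'\ne g$ is any other fixed
point, then}
\begin{align}
A(g')-A(g)&\ge[1+O(\ve)]\,\frac{\ve\,|g'-g|^4}{24\,|g|^2}>0,
\label{T1}\\
\om_{\min}(g')&\le-[1+O(\ve)]\,
\max\Bigl\{\om_{\min}(g),\ \frac{\ve\,|g'-g|^2}{4\,|g|^2}\Bigr\}<0.
\label{T2}
\end{align}

\medskip
We examine the potential on the line through the two points, as Michel did,
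and we use the radial direction, as is done for the marginal one-loop case
in Ref.~\cite{RS}. The new difficulty is that $g'-g$ may be of arbitrarily
high order in $\ve$. The higher-loop terms are then not obviously small
compared with the quantities whose signs we need. We shall show that they
always are.

Put $x=g/\ve$, $y=g'/\ve$, $d=y-x$ and $\dt=|d|>0$. Let $H=H(x)$ and
$h=\ip{d}{Hd}\ge0$. The Gaussian point has all exponents equal to $-\ve$,
so $g\ne0$ and $|x|$ has a nonzero constant term.

First we bound $h$ from below. Expand the equation
$\nabla a(y)-\nabla a(x)=0$ about $x$. The explicit part of
Eq.~(\ref{pot}) has a quadratic gradient, and the Taylor remainder of
$\ve\nabla\rho$ is $O(\ve\dt^2)$. Hence
\begin{equation}
Hd=-d*d+O(\ve\dt^2).
\label{Hd}
\end{equation}
From Eq.~(\ref{hess}) we have $h=-\dt^2+2\ip{d}{x*d}+O(\ve\dt^2)$. Take the
scalar product of Eq.~(\ref{Hd}) with $x$ and use
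$\ip{x}{d*d}=\ip{d}{x*d}$. This gives
\begin{equation}
\ip{x}{Hd}=-\frac12(h+\dt^2)+O(\ve\dt^2).
\label{mixed}
\end{equation}
Since $h\ge0$, the absolute value of this quantity is at least
$[1+O(\ve)]\dt^2/2$. The fixed-point equation $x*x=x+O(\ve)$ and
Eq.~(\ref{hess}) give $\ip{x}{Hx}=[1+O(\ve)]|x|^2$. The form $H$ is positive
semidefinite, so it obeys the Cauchy--Schwarz inequality
$\ip{x}{Hd}^2\le\ip{x}{Hx}\,h$. Therefore
\begin{equation}
h\ge[1+O(\ve)]\,\frac{\dt^4}{4|x|^2}.
\label{key}
\end{equation}
In particular $h>0$, and any term that is $O(\ve\dt^4)$ is also $O(\ve h)$.

Next consider
$$
f(\tau)=a(x+\tau d)=\sum_{j\ge0}f_j\tau^j .
$$
Only finitely many $j$ contribute to each order in $\ve$, so we may set
$\tau=1$ in $f$ and in its derivatives. We have $f_1=0$ and $2f_2=h$. The
coefficients with $j\ge4$ come from $\ve\rho$ alone and contain at least
four factors of $d$. They are thus $O(\ve\dt^4)$, and by Eq.~(\ref{key})
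they are $O(\ve h)$. Because $y$ is a critical point, $f'(1)=0$, which
yields $3f_3=-h+O(\ve h)$. Substituting this value, we obtain
\begin{equation}
a(y)-a(x)=\frac h6\,[1+O(\ve)],\qquad
\ip{d}{H(y)d}=f''(1)=-h\,[1+O(\ve)].
\label{line}
\end{equation}

The first of these relations, multiplied by $\ve^3$ and combined with
Eq.~(\ref{key}), is Eq.~(\ref{T1}). The second, inserted in
Eq.~(\ref{ray}) at the point $y$ with $p=d$, gives
$$
\om_{\min}(g')\le-[1+O(\ve)]\,\ve h/\dt^2 .
$$
Equation (\ref{ray}) at the point $x$ gives
$\ve h/\dt^2\ge[1+O(\ve)]\om_{\min}(g)$, and Eq.~(\ref{key}) gives
$\ve h/\dt^2\ge[1+O(\ve)]\ve\dt^2/(4|x|^2)$. These are the two bounds in
Eq.~(\ref{T2}), and Theorem 1 is proved.

The symmetry criterion of Michel and Tol\'edano \cite{Michel,MT} now extends
to all orders as well. Let $R\in O(n)$ map $V$ onto itself. If $g$ is
stable, then $Rg$ is a fixed point with the same exponents, so $Rg=g$. Thus
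{\em the stable point is invariant under every orthogonal transformation
that preserves the space of couplings.}

We turn to the powers of $\ve$ that can occur in the expansions.

\medskip\noindent
{\bf Theorem 2.} {\em Let $g$ be a nonzero fixed point of index $q$.

(a) Its exponents are power series in $\ve^{1/q}$, whatever their
multiplicities at one loop or at any higher order.

(b) If $q>1$ and $\ve^r$ is the lowest noninteger power in $g$, then at
least one exponent is $O(\ve^r)$.

(c) If $g$ is stable and $q$ is even, then some nonzero exponent begins
with $\ve^{k/q}$, where $k$ is odd. Hence, if all nonzero exponents of a
stable point begin with integer powers, no half-integer power occurs at any
order in its coordinates or exponents.

(d) If no exponent vanishes at order $\ve$, then $q=1$, and the $L$-loop
$\beta$ functions determine all exponents through order $\ve^L$, including
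the degenerate ones.}

\medskip
Part (a) is Rellich's theorem in the form (\ref{diag}).

For part (b), replace $t=\ve^{1/q}$ by $e^{2\pi i/q}t$ in $g$. This leaves
$\ve$ unchanged, so the result $\tilde g$ is a complex zero of $B$. The
replacement changes the coefficient of every noninteger power and of no
other. The difference $\Delta=\tilde g-g$ therefore begins exactly at order
$\ve^r$. Expanding $B(\tilde g)-B(g)=0$, we find $M\Delta=O(\ve^{2r})$. By
Eq.~(\ref{diag}), $\om_i(P^{-1}\Delta)_i=O(\ve^{2r})$ for every $i$. At least
one component of $P^{-1}\Delta$ is exactly of order $\ve^r$, and the
corresponding exponent is $O(\ve^r)$.

For part (c), replace $t$ by $-t$. As $q$ is even, this again leaves $\ve$
unchanged, and now $g'=g(-t)$ is a {\em real} fixed point. It differs from
$g$, since otherwise $g$ would be a series in $t^2$ and $q$ would not be
minimal. Its exponents are $\om_i(-t)$. By Theorem 1 one of them is
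negative, although $\om_i(t)\ge0$. The leading power of $t$ in this exponent
must be odd. If, on the other hand, all leading powers of $\ve$ are
integers, then $q$ must be odd. A series in $\ve^{1/q}$ with odd $q$ has no
half-integer powers, and part (a) completes the argument.

For part (d), note that a noninteger power $\ve^r$ in $g$ has $r>1$. Part
(b) then gives $q=1$. Truncation at $L$ loops changes $b$ by $O(\ve^L)$.
The matrix $\partial b/\partial x$ is invertible at $\ve=0$, so by the
implicit function theorem the fixed point $x$ changes by $O(\ve^L)$. The
stability matrix $M_L$ of the truncated system is therefore
$M+O(\ve^{L+1})$, that is,
$$
P^{-1}M_LP={\rm diag}(\om_i)+O(\ve^{L+1}).
$$
The series $M_L$ converges, since the truncated system is polynomial. Cut
$P$ and the $\om_i$ off after order $\ve^L$ and apply Gershgorin's circle
theorem at small real $\ve$. It shows that the eigenvalues of $M_L$, counted
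with multiplicity, are $\om_i+O(\ve^{L+1})$. This proves Theorem 2.

We now apply the theorems to the tetragonal model (\ref{tetra}) with integer
$N\ge2$. Put $w=(3v+z)/4$ and $s=v-z$. Rotating each pair
$(\vp_{2j-1},\vp_{2j})$ by $\pi/4$ preserves $V$ and maps $(u,w,s)$ to
$(u,w,-s)$. By the symmetry criterion, a stable point must lie in the plane
$s=0$. On that plane the stability matrix splits into a $2\times2$ block and
the single entry $\partial B_s/\partial s$.

We take the three-loop $\beta$ functions from Ref.~\cite{MV98}. The
couplings used there are $N+4$ times ours, the parameter $\ve$ is half of
ours, and the exponents are $\lambda=-\om/2$. At $s=0$ the functions take
the form
$$
B_u=uF,\qquad B_w=wK,\qquad \partial B_s/\partial s=K+wE,
$$
where, with $\zt=\zt(3)$,
\begin{align}
F={}&-\ve+2(N+4)u+8w-6(3N+7)u^2-88uw-20w^2\nonumber\\
&+\bigl[24\zt(5N+11)+\tfrac12(33N^2+461N+740)\bigr]u^3\nonumber\\
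&+(768\zt+158N+1318)u^2w+(288\zt+3N+1078)uw^2+282w^3+\ldots,\nonumber\\[4pt]
K={}&-\ve+12u+10w-2(5N+41)u^2-160uw-60w^2\nonumber\\
&+\bigl[96\zt(N+7)-13N^2+184N+821\bigr]u^3\nonumber\\
&+\bigl[2016\zt+\tfrac12(59N+5183)\bigr]u^2w\nonumber\\
&+(1536\zt+2186)uw^2+(384\zt+617)w^3+\ldots,\nonumber\\[4pt]
E={}&2-24u-32w+\bigl[288\zt+\tfrac12(43N+667)\bigr]u^2\nonumber\\
&+(768\zt+790)uw+(384\zt+375)w^2+\ldots .
\label{FKE}
\end{align}
As a check, for $N=1$ the combination $K+wE$ depends only on $u+w$, as the
$O(2)$ symmetry requires.

The II-tetragonal point is the solution of $F=K=0$. The Jacobian
$J=\partial(F,K)/\partial(u,w)$ equals $4(5N-4)\ne0$ at the origin. For
every $N\ge2$ this point is therefore a series in integer powers of $\ve$,
beginning with
$$
u=\frac{\ve}{2(5N-4)},\qquad w=\frac{(N-2)\ve}{2(5N-4)}.
$$
Its exponents are determined by
\begin{equation}
\om_1+\om_2=u\,\partial_uF+w\,\partial_wK,\qquad \om_1\om_2=uwJ,\qquad
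\om_3=wE.
\label{exps}
\end{equation}
At leading order $\om_1=\ve$ and $\om_2=\om_3=(N-2)\ve/(5N-4)$. By Theorem
2(a), all three are series in integer powers of $\ve$. In this model the
same conclusion can be read off Eq.~(\ref{exps}) without the gradient
formula. The two degenerate exponents belong to different blocks, and
$\om_1\ne\om_2$ at leading order. For the same reason three loops fix all
three exponents through $\ve^3$, even for $N=2$.

For $N\ge3$ the exponents are positive already at order $\ve$. For $N=2$ we
have
$$
K-F=2w-24u^2-72uw-40w^2+(360\zt+240)u^3+\ldots,
$$
and the equations $F=K=0$ give
$$
u=\frac{\ve}{12}-\frac{\ve^2}{96}+O(\ve^3),\qquad
w=\frac{\ve^2}{12}+\Bigl(\frac{23}{144}-\frac{5\zt}{48}\Bigr)\ve^3+O(\ve^4).
$$
At this point $J=24-66\ve+O(\ve^2)$ and $\om_1=\ve-13\ve^2/24+O(\ve^3)$.
Equation (\ref{exps}) then yields
\begin{equation}
\om_2=2w\Bigl[1-\frac73\ve+O(\ve^2)\Bigr],\qquad
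\om_3=2w\bigl[1-\ve+O(\ve^2)\bigr].
\end{equation}
Both are positive, and they split at the integer order
$\om_3-\om_2=\frac29\ve^3+O(\ve^4)$. Theorem 1 now shows that {\em for every
$N\ge2$ the II-tetragonal point is the only stable fixed point of model
(\ref{tetra}), to all orders in $\ve$}. No enumeration of the other fixed
points is needed.

The exponents for $N=2$ and $N=3$ are collected in Table 1. They follow from
the published $\beta$ functions and are listed to show that three loops
suffice. The entries $\om_1$ and $\om_2$ agree with Refs.~\cite{MV98,MV01}.

\begin{table}[ht]
\caption{Exponents of the II-tetragonal point through order $\ve^3$, in
$D=4-\ve$ dimensions. Positive values correspond to stable directions.}
\begin{center}
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|c|l|l|}\hline
&\multicolumn{1}{c|}{$N=2$}&\multicolumn{1}{c|}{$N=3$}\\ \hline
$\om_1$&$\ve-\frac{13}{24}\ve^2+\frac{84\zt+65}{144}\ve^3$
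&$\ve-\frac{29}{55}\ve^2+\frac{3(123600\zt+71621)}{665500}\ve^3$\\
$\om_2$&$\frac16\ve^2-\frac{15\zt+5}{72}\ve^3$
&$\frac1{11}\ve-\frac1{605}\ve^2
+\bigl(\frac{852\zt}{73205}-\frac{90363}{665500}\bigr)\ve^3$\\
$\om_3$&$\frac16\ve^2-\frac{15\zt-11}{72}\ve^3$
&$\frac1{11}\ve+\frac1{11}\ve^2
-\bigl(\frac{1044\zt}{14641}+\frac{135}{5324}\bigr)\ve^3$\\ \hline
\end{tabular}
\end{center}
\end{table}

The case $N=2$ also shows that the first bound in Eq.~(\ref{T2}) is sharp.
At the isotropic point $w=s=F=0$ the two anisotropic exponents equal
$K=-24u^2+\ldots=-\ve^2/6+\ldots$. To leading order this is exactly minus
the smallest exponent of the stable point.

\section{Discussions}

We have shown that higher orders of the $\ve$ expansion cannot create a
second stable fixed point in any model of the form (\ref{ham}). The reason
is the inequality (\ref{key}). Along the line from a stable point to another
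fixed point at rescaled distance $\dt$, the curvature of the potential is at
least of order $\dt^4$. Higher loops can spoil the cubic form of the
potential on that line only by $O(\ve\dt^4)$. Once a fixed point with
positive exponents has been established at some loop order, all its
competitors are known to be unstable, including those that this order does
not resolve.

Fractional powers have a definite source. They never arise from the
coincidence of two exponents, so the half-integer alternative in the theorem
of Ref.~\cite{MV98} is not realized at any fixed point with an ordinary
$\ve$ expansion. The loss of accuracy found there comes from truncating the
coefficients of the characteristic polynomial independently of one another.
A double root of a general polynomial moves by the square root of a
perturbation, whereas a double eigenvalue of a symmetric matrix moves
linearly.

Fractional powers can come from the coordinates, but only when the one-loop
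stability matrix has a zero eigenvalue. In the $O(7)\times O(k)$ model, for
example, two anisotropic points are real for $k>73-c\ve+\ldots$ with $c>0$
\cite{PRV}. At $k=73$ they coincide at one loop and are separated by terms
of order $\ve^{3/2}$. The small exponent of the stable one begins at that
order, in agreement with Theorem 2(c). The $\sqrt\ve$ expansion of the
impure Ising model \cite{Khm} lies outside our setting, because it involves
a replica limit in which the scalar product of couplings is not positive.

Two limitations should be kept in mind. First, the general theorems use the
gradient formula (\ref{grad}) and so inherit the assumptions of renormalized
perturbation theory under which it was derived \cite{Ree,BPS}. Second, they
are statements about formal series and do not identify the stable point at
$\ve=1$. They do not conflict with the argument that the point describing
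decoupled $XY$ models is stable in three dimensions, where the specific-heat
exponent of that model is negative \cite{Sak,PV}. Such an exchange of
stability takes place at a finite value of $\ve$ and is visible only after
the series are summed.

\end{document}
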